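\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\PP}{\mathcal P_{\mathrm{fin},1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}
\title{On unique minimal factorizations in power monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite subsets of a monoid $H$ that contain the identity form a monoid $\PP(H)$ under setwise multiplication. We determine all $H$ for which minimal factorizations into irreducibles are unique in $\PP(H)$.

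Cossu and Tringali reduced this problem to almost-breakable monoids, found two obstructions to uniqueness, and settled the commutative case. We find a third obstruction and prove that there are no others. It follows that uniqueness can be tested on sets with at most seven elements, and this bound is sharp. We also classify the commutative monoids $H$ for which the minimal factorizations of each set in $\PP(H)$ have the same length.
\end{abstract}

\maketitle

\section{Introduction}

One of the first tasks of a theory of factorization is to say when factorizations are unique. For cancellative commutative monoids the answer is classical. Without cancellation, even the question needs care: there may be too few atoms, and an idempotent factor can be repeated at will.

Power monoids, whose arithmetic was first studied by Fan and Tringali \cite{FT}, display both difficulties. For a monoid $H$ with identity $1$, the \evid{reduced power monoid} $\PP(H)$ consists of the finite subsets of $H$ that contain $1$, multiplied by the rule
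$$
XY:=\{xy\colon x\in X,\ y\in Y\}.
$$
The lack of atoms is remedied by using \textit{irreducibles} in the sense of Tringali \cite{Tr22}. Repetitions are controlled by using \textit{minimal factorizations}, which were introduced by Antoniou and Tringali \cite{AT} and developed by Cossu and Tringali \cite{CT23}. One then asks when $\PP(H)$ is UmF (each set has only one minimal factorization, up to the order of the factors) or HmF (the minimal factorizations of each set have the same length).

For factorizations into atoms, both questions are answered in \cite[Section~4]{AT}. For irreducibles, the closest earlier work is the paper \cite{CT} of Cossu and Tringali. Its main result, Theorem 3.6, states that $\PP(H)$ is UmF if and only if $H$ has at most two units, multiplication by a unit on either side fixes every non-unit, and the non-units together with $1$ form an almost-breakable submonoid $K$ \textit{for which $\PP(K)$ is UmF}. Here, almost-breakable means that $xy$ or $yx$ lies in $\{x,y\}$ for all $x,y\in K$. Concerning the last clause, they prove that it is sufficient for $K$ to be breakable, and necessary for $K$ to be neither ``twisted'' nor ``bridged'' \cite[Propositions 4.7 and 4.5]{CT}. This decides the commutative case. Tringali's survey \cite[Section~4]{Tr26} records the non-commutative case as open, along with the characterization of HmF-ness.

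We solve the UmF problem for all monoids. Section \ref{sec:prelim} collects the definitions and some structural facts. In Section \ref{sec:UmF}, we introduce ``crossed'' monoids (Definition \ref{def:obstructions}) and prove the main Theorem \ref{thm:main}, by which $\PP(K)$ is UmF precisely when the almost-breakable monoid $K$ is not twisted, bridged, or crossed. Thus UmF-ness is expressed by conditions on the multiplication of $H$ in at most four variables. The theorem also identifies the factors in the minimal factorization of every set, and shows that only sets with at most seven elements need to be tested. Examples \ref{exa:matrix} show that the numbers four and seven are optimal, that the necessary conditions of \cite{CT} are not sufficient, and that the sufficient one is far from necessary. In Section \ref{sec:HmF}, we solve the HmF problem for commutative monoids (Theorem \ref{thm:HmF}). We leave the non-commutative HmF problem open.

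\section{Minimal factorizations and almost-breakable monoids}\label{sec:prelim}

Let $H$ be a monoid. We write $H^\times$ for its group of units and $\gen{S}$ for the submonoid generated by a set $S$. The \evid{order} of $x\in H$ is $|\gen{x}|$. For $x\ne1$, we abbreviate $\{1,x\}$ to $[x]$.

\subsection{Factorizations of finite sets}

We give the general definitions in the form they take in $\PP(H)$; see \cite[Section~2]{CT}. A set $A\ne\{1\}$ in $\PP(H)$ is \evid{irreducible} if it is not the product of two members of $\PP(H)$ properly contained in $A$. Every $[x]$ is irreducible, and an irreducible has no divisors other than $\{1\}$ and itself \cite[Lemma 2.2]{CT}.

A \evid{factorization} of $X\in\PP(H)$ is a word $A_1\ast\cdots\ast A_n$ whose letters are irreducibles with $A_1\cdots A_n=X$. By induction on $|X|$, factorizations exist. For two words, $\mathfrak b\sqsubseteq\mathfrak a$ means that no letter occurs more often in $\mathfrak b$ than in $\mathfrak a$. The words are \evid{equivalent} if they are permutations of each other. A factorization $\mathfrak a$ of $X$ is \evid{minimal} if $X$ has no shorter factorization $\mathfrak b\sqsubseteq\mathfrak a$. We say that $X$ \evid{factors uniquely} if its minimal factorizations are all equivalent. The monoid $\PP(H)$ is \evid{UmF} if every $X$ factors uniquely, and \evid{HmF} if, for every $X$, the minimal factorizations of $X$ have the same length.

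\begin{remarks}\label{rem:basic}
(1) Every divisor of $X$ is a subset of $X$. Hence the (minimal) factorizations of $X$ do not change when $H$ is replaced by a submonoid containing $X$.

(2) For each factorization $\mathfrak a$ of $X$, there is a minimal factorization $\mathfrak b\sqsubseteq\mathfrak a$ of $X$. Hence $X$ factors uniquely if and only if it has a factorization $\mathfrak m$ such that $\mathfrak m\sqsubseteq\mathfrak a$ for every factorization $\mathfrak a$ of $X$.
\end{remarks}

We call $H$ the \evid{breakable union} of a family $(H_i)$ of submonoids if the $H_i$ cover $H$ and, whenever $i\ne j$, we have $H_i\cap H_j=\{1\}$ and $xy\in\{x,y\}$ for all $x\in H_i$ and $y\in H_j$. The next lemma extends the way units are split off in the proof of \cite[Theorem 3.6]{CT}.

\begin{lemma}\label{lem:union}
Let $H$ be the breakable union of $(H_i)$. Up to equivalence, the minimal factorizations of $X\in\PP(H)$ are the words obtained by concatenating one minimal factorization of each $X\cap H_i$. In particular, $\PP(H)$ is UmF (resp., HmF) if and only if every $\PP(H_i)$ is.
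\end{lemma}

\begin{proof}
For $X,Y\in\PP(H)$, we have $(XY)\cap H_i=(X\cap H_i)(Y\cap H_i)$. Indeed, suppose $xy\in H_i\setminus\{1\}$ with $x\in X$ and $y\in Y$. If $x$ and $y$ lie in a common $H_j$, then $j=i$. Otherwise $xy\in\{x,y\}$, and $xy$ belongs to $X\cap H_i$ or $Y\cap H_i$.

It follows that $X$ is the product of the finitely many sets $X\cap H_i\ne\{1\}$, so each irreducible is contained in exactly one $H_i$. It also follows that a word in the irreducibles is a factorization of $X$ if and only if, for each $i$, its letters contained in $H_i$ form a factorization of $X\cap H_i$. This proves the lemma.
\end{proof}

\subsection{Left and right elements}\label{subsec:ab}

As in \cite{CT}, a pair $(x,y)\in H\times H$ is \evid{balanced} if $xy\in\{x,y\}$, and \evid{unbalanced} otherwise. The monoid $H$ is \evid{breakable} if every pair is balanced, and \evid{almost-breakable} if, for all $x,y\in H$, at least one of $(x,y)$ and $(y,x)$ is balanced.

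Let $H$ be almost-breakable. Write $x\le y$ if $HxH\subseteq HyH$, with $x<y$ for strict inclusion and $x\simeq y$ for equality. By \cite[Remarks 3.2(2) and Lemma 4.1(i)--(iii)]{CT}, every element is idempotent, $x<1$ for all $x\ne1$, the preorder $\le$ is total, and
$$
x\le y\ \Longrightarrow\ xy\simeq yx\simeq x,
\qquad\qquad
x\simeq y\ \Longrightarrow\ \{xy,yx\}=\{x,y\}.
$$
On a $\simeq$-class, the conditions $xy=x$ and $xy=y$ thus define two equivalence relations whose union is the universal relation. One of them must then be universal. (This is a special case of the decomposition of an idempotent semigroup into rectangular bands \cite{McL}.) We call a class, and each of its elements, \evid{left} if $xy=x$ throughout the class, and \evid{right} if $xy=y$ throughout the class. Only one-element classes are both. Since $xy=x(xy)$ and $yx=(yx)x$, we have for $x\le y$ that
\begin{equation}\label{eq:absorb}
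xy=x\ \text{ if $x$ is left},\qquad\qquad yx=x\ \text{ if $x$ is right}.
\end{equation}
In particular, if $|X|\ge3$ and $x$ is minimal in $X\in\PP(H)$, then $X$ equals $[x](X\setminus\{x\})$ or $(X\setminus\{x\})[x]$. This recovers the fact that the irreducibles of $\PP(H)$ are exactly the sets $[x]$ \cite[Proposition 4.2(i)]{CT}.

For $x<y$, put $y\circ x:=yxy$. This element lies in the class of $x$; it equals $yx$ if $x$ is left, and $xy$ if $x$ is right. We say that $y$ \evid{moves} $x$ if $x<y$ and $y\circ x\ne x$. If $x<y$ and $y$ does not move $x$, then $xy=yx=x$. By Eq.~\eqref{eq:absorb}, the unbalanced pairs are exactly
\begin{equation}\label{eq:unbalanced}
(y,x)\ \text{ with $x$ left and moved by $y$},\qquad
(x,y)\ \text{ with $x$ right and moved by $y$}.
\end{equation}
In both cases the product of the pair is $y\circ x$, and $x$ is not both left and right.

Passing to the opposite monoid preserves $\le$ and $\circ$, exchanges left and right, and reverses pairs and factorizations. We refer to this symmetry as \evid{duality}.

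\section{The three obstructions to uniqueness}\label{sec:UmF}

The first two notions below are from \cite[Definition 4.4]{CT}, and the third is new. Each is invariant under duality.

\begin{definition}\label{def:obstructions}
An almost-breakable monoid is
\begin{enumerate}[label=\textup{(\roman*)}]
\item \evid{twisted} if it has unbalanced pairs $(a,c)$ and $(b,d)$ with $\{a,c\}\cap\{b,d\}=\emptyset$, $ac\in\{b,d\}$, and $bd\in\{a,c\}$;
\item \evid{bridged} if it has unbalanced pairs $(a,b)$, $(b,c)$, and $(a,c)$ with $ac\notin\{ab,bc\}$;
\item \evid{crossed} if it has unbalanced pairs $(a,c)$, $(a,d)$, $(b,c)$, and $(b,d)$ with
$$
ac\ne bd\qquad\text{and}\qquad\{ac,bd\}\cap\{ad,bc\}=\emptyset.
$$
\end{enumerate}
The negations are \evid{untwisted}, \evid{unbridged}, and \evid{uncrossed}.
\end{definition}

We first show that, without the two known obstructions, every product collapses to a product of two of its factors.

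\begin{lemma}\label{lem:action}
Let $H$ be an untwisted, unbridged, almost-breakable monoid, and let $x<z\le y$. The following hold:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{act1} If $y$ moves $x$, then so does $z$. Moreover, $y\circ(z\circ x)=z\circ x$.
\item\label{act2} If $y$ moves both $x$ and $z$, then $y\circ x=z\circ x$.
\item\label{act3} If $z<y$, then $z\circ(y\circ x)=z\circ x$.
\item\label{act4} If $z\simeq y$ and both $x$ and $z$ are left, then $y\circ x=z\circ x$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality, we may assume throughout that $x$ is left.

\ref{act1} Suppose that $zx=x$ and $x':=yx\ne x$. If $z$ were right, then $yx=yzx=zx=x$. So $z$ is left, and $zx'=zyx=zx=x$. The pairs $(y,x)$ and $(z,x')$ are then unbalanced. They have no entry in common, because $y\ne z$ and $x'\simeq x<z$. Hence $H$ is twisted, a contradiction. The second assertion follows by applying the first to $z\circ x$, which is not moved by $z$.

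\ref{act2} By \ref{act1}, $z$ moves $x$. If $z$ is left, then $(y,z)$, $(z,x)$, and $(y,x)$ are unbalanced, so $yx\in\{yz,zx\}$. If $z$ is right, then $(z,y)$, $(y,x)$, and $(z,x)$ are unbalanced, so $zx\in\{zy,yx\}$. Since neither $yz$ nor $zy$ lies in the class of $x$, we get $yx=zx$.

\ref{act3} This is clear if $y$ does not move $x$. If $y$ does not move $z$, it follows from $zy=z$. In the remaining case, it follows from \ref{act2}.

\ref{act4} By \ref{act1} with $y$ and $z$ exchanged, $yx=z(yx)=(zy)x=zx$.
\end{proof}

\begin{lemma}\label{lem:products}
Let $H$ be an untwisted, unbridged, almost-breakable monoid. Every product $x_1\cdots x_n$ in $H$ with $n\ge2$ equals $x_ix_j$ for some $i<j$. Consequently, $\gen{X}=X^2$ for all $X\in\PP(H)$, and for $x_1,\ldots,x_n\ne1$ we have
\begin{equation}\label{eq:product}
[x_1]\cdots[x_n]=\{1,x_1,\ldots,x_n\}\cup\{x_ix_j\colon i<j\text{ and }(x_i,x_j)\text{ is unbalanced}\}.
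\end{equation}
\end{lemma}

\begin{proof}
By induction, it is enough to show that $abc\in\{ab,ac,bc\}$ for all $a,b,c\in H$. By duality, assume that the lowest class $D$ meeting $\{a,b,c\}$ is left. If $a$ or $b$ is in $D$, then $ab\in D$, and $abc=ab$ by Eq.~\eqref{eq:absorb}. Otherwise $abc=a\circ(b\circ c)$. By items \ref{act1} and \ref{act3} of Lemma \ref{lem:action}, this is $bc$ if $b\le a$, and $ac$ if $a<b$.
\end{proof}

For any monoid $H$ and any $X\in\PP(H)$, we define
$$
E(X):=\{x\in X\colon x\notin\gen{X\setminus\{x\}}\}.
$$
Note that $1\notin E(X)$. The elements of $E(X)$ will play the role that extreme points play for a polytope.

\begin{lemma}\label{lem:extreme}
If $H$ is an untwisted, unbridged, almost-breakable monoid, then $X\subseteq\gen{E(X)}$ for every $X\in\PP(H)$.
\end{lemma}

\begin{proof}
Let $G\subseteq X$ be an inclusion-minimal generating set of $\gen{X}$. We show that $G\subseteq E(X)$. Suppose that $g\in G\setminus E(X)$ and put $N:=\gen{G\setminus\{g\}}$, so that $g\notin N$. By Lemma \ref{lem:products}, $g=vu$ for some $u,v\in X\setminus\{g\}$. The pair $(v,u)$ is unbalanced, so by duality we may assume that $u$ is left and $g\simeq u<v$.

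A product with $g$ among its factors is $\le g$. Hence $v\in N$, and therefore $u\notin N$. Since $u\in(G\cup\{1\})^2$, we have $u=gy$ or $u=yg$ for some $y\in G\cup\{1\}$. Here $y\ge u\simeq g$, so $gy=g\ne u$. Thus $u=yg$ and $y\ne g$. Then $y\in N$, which gives $u\ne y$. So $(y,g)$ is unbalanced and $y>g$. Finally, $y\ne v$, because $yu=u\ne vu$. The pairs $(v,u)$ and $(y,g)$ now show that $H$ is twisted, a contradiction.
\end{proof}

We want to list $E(X)$ in such an order that the product in Eq.~\eqref{eq:product} is exactly $X$. To record the constraints on this order, let $H$ be almost-breakable and define a directed graph $\Gamma_X$ with vertex set $H$. Each unbalanced pair $(a,b)$ contributes one arc with \evid{label} $ab$, namely
$$
\text{a \evid{positive} arc } a\to b\ \text{ if } ab\in X,
\qquad
\text{a \evid{negative} arc } b\to a\ \text{ if } ab\notin X.
$$
By Eq.~\eqref{eq:unbalanced}, two vertices are joined if and only if one moves the other, and then by a single arc. If $y$ moves $x$, this arc has label $y\circ x$. Its sign, and whether it enters or leaves $x$, depend only on $x$ and the label. Duality reverses all arcs and preserves signs and labels.

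\begin{lemma}\label{lem:top}
Let $H$ be an untwisted, unbridged, almost-breakable monoid, and let $X\in\PP(H)$. If $x'\to y\to x$ are arcs of $\Gamma_X$ with $x,x'\le y$, then either $x\simeq x'$, or there is an arc $x'\to x$ with the same label as one of the two given arcs. In particular, $\Gamma_X$ has no directed triangle.
\end{lemma}

\begin{proof}
The element $y$ moves both $x$ and $x'$. If $x<x'$, then Lemma \ref{lem:action}\ref{act2} gives $x'\circ x=y\circ x\ne x$. So $x'$ and $x$ are joined by an arc that has the label of $y\to x$ and enters $x$. Similarly, if $x'<x$, they are joined by an arc that has the label of $x'\to y$ and leaves $x'$. In a directed triangle with maximal vertex $y$, both alternatives are ruled out by the third arc $x\to x'$.
\end{proof}

The next proposition is the main step, and it is where the third obstruction enters. Its proof shortens a cycle along a chord, as in the familiar argument that an edge-colored complete graph without rainbow triangles has no rainbow cycles (see \cite{GS} for such colorings).

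\begin{proposition}\label{prop:cycles}
Let $H$ be an untwisted, unbridged, uncrossed, almost-breakable monoid, and let $X\in\PP(H)$. Every directed cycle of $\Gamma_X$ contains two positive arcs with the same label.
\end{proposition}

\begin{proof}
Suppose not, and take a shortest directed cycle $C$ whose positive arcs have pairwise distinct labels. By Lemma \ref{lem:top}, $C$ has length at least $4$. Call an arc $s\to t$ a \textit{shortcut} if $C$ contains a path of length at least $2$ from $s$ to $t$, and the arc is negative or has the label of an arc of that path. There is no shortcut, since replacing the path with the arc would contradict the choice of $C$. By Lemma \ref{lem:top}, it follows that
\begin{equation}\label{eq:neighbors}
\text{the two neighbors in $C$ of any maximal vertex of $C$ lie in the same class.}
\end{equation}

Let $y$ be a maximal vertex of $C$, and let $D$ be the class of its neighbors. By duality, we may assume that $D$ is left. Let
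$$
x'\to y\to x\to w
$$
be consecutive arcs of $C$. Then $(y,x)$ and $(y,x')$ are unbalanced, with $yx\in X$ and $yx'\notin X$. Since $w\not\simeq x$, there are two cases.

\smallskip

\textsc{Case 1:} $w<x$. Then $x$ moves $w$, and so does $x'$ by Lemma \ref{lem:action}\ref{act1}. We have $x\circ w\ne x'\circ w$, or else there would be a shortcut $x'\to w$. By Lemma \ref{lem:action}\ref{act4}, $w$ is not left. Hence $(w,x)$ and $(w,x')$ are unbalanced and $wx\ne wx'$. Now $yx$ and $yx'$ are distinct elements of $D$, while $wx$ and $wx'$ are distinct elements outside $D$. So $H$ is crossed, a contradiction.

\smallskip

\textsc{Case 2:} $x<w\le y$. The arc $x\to w$ comes from the pair $(w,x)$, so $wx\notin X$. By Lemma \ref{lem:action}\ref{act1}, $(w,x')$ is unbalanced. We have $wx'\in X$, or else there would be a negative shortcut $x'\to w$. Thus $\{yx,wx'\}$ and $\{yx',wx\}$ are disjoint, and $yx=wx'$ because $H$ is uncrossed.

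If $w<y$, then Lemma \ref{lem:action}\ref{act3} gives $wx=w(yx)=w(wx')=wx'\in X$, which is false. Hence $w\simeq y$, and $w$ is also maximal in $C$. By Eq.~\eqref{eq:neighbors}, its successor $x''$ lies in $D$. So the arc $w\to x''$ is positive, and $wx''\ne yx$ by the choice of $C$. By Lemma \ref{lem:action}\ref{act1}, $(y,x'')$ is unbalanced. We now use that $H$ is uncrossed with $(a,b,c,d)=(y,w,x,x'')$. Since $yx,wx''\in X$ and $wx\notin X$, we obtain $yx''\in\{yx,wx''\}$. But then $y\to x''$ is a shortcut for the path $y\to x\to w\to x''$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:sufficient}
Let $H$ be an untwisted, unbridged, uncrossed, almost-breakable monoid. Every $X\in\PP(H)$ factors uniquely, and the letters of its minimal factorization are the sets $[e]$ with $e\in E(X)$, each taken once.
\end{proposition}

\begin{proof}
Put $E:=E(X)$. By Lemmas \ref{lem:products} and \ref{lem:extreme}, for each $p\in X\setminus(E\cup\{1\})$ we can choose an unbalanced pair $(a_p,b_p)\in E\times E$ with product $p$. Consider the subgraph of $\Gamma_X$ on $E$ formed by the positive arcs $a_p\to b_p$ and all negative arcs between elements of $E$. By Proposition \ref{prop:cycles}, it has no directed cycle. So we can list $E$ as $e_1,\ldots,e_n$ in such a way that each of its arcs goes from a smaller index to a larger one.

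Since $a_p$ precedes $b_p$ for every $p$, we have $X\subseteq[e_1]\cdots[e_n]$. If $i<j$ and $(e_i,e_j)$ is unbalanced, then $e_ie_j\in X$, as there is no negative arc $e_j\to e_i$. Hence $X=[e_1]\cdots[e_n]$ by Eq.~\eqref{eq:product}.

If $[x_1]\ast\cdots\ast[x_m]$ is any factorization of $X$, then $\{x_1,\ldots,x_m\}\subseteq X\subseteq\gen{x_1,\ldots,x_m}$. Every element of $E$ is therefore among the $x_i$, and Remarks \ref{rem:basic}(2) applies.
\end{proof}

We turn to the converse. The twisted and bridged cases are due to Cossu and Tringali \cite[Proposition 4.5]{CT}. We include short proofs, based on the sets they use, in order to keep track of sizes.

\begin{proposition}\label{prop:necessary}
If an almost-breakable monoid $H$ is twisted, bridged, or crossed, then some $X\in\PP(H)$ does not factor uniquely. One can choose $X$ with $|X|\le7$ inside a submonoid generated by at most four elements.
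\end{proposition}

\begin{proof}
In each case we use the notation of Definition \ref{def:obstructions}.

\smallskip

\textsc{Case 1:} $H$ is twisted. Each of $ac$ and $bd$ divides the other, and by duality we may assume that their common class is left. By Eq.~\eqref{eq:unbalanced}, this class contains $c$ and $d$ but neither $a$ nor $b$. So $ac=d$ and $bd=c$, whence $ad=d$ and $bc=c$. Exchanging the two pairs if necessary, we may assume that $(a,b)$ is balanced. Then
$$
X:=\{1,a,b,c,d\}=[a][b][c]=[a][b][d].
$$
Both factorizations are minimal, because $|X|=5$.

\smallskip

\textsc{Case 2:} $H$ is bridged. The elements $a,b,c$ lie in three different classes. The lowest is not that of $b$, or else $b$ would be a moved element that is both left and right. By duality, we may assume that $c<a$ and $c<b$, so that $c$ is left. The set $X:=\{1,a,b,ab,c,bc\}$ does not contain $ac$, since $ac\simeq c$ and $ac\notin\{c,bc\}$. From Eq.~\eqref{eq:absorb} and $ba\in\{a,b\}$, we get
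$$
X=[c][bc][a][b]=[b][c][a][b].
$$
If $X$ factors uniquely, it thus has a factorization $\mathfrak m\sqsubseteq[a]\ast[b]\ast[c]$. Since $c\in X$, the letter $[c]$ occurs in $\mathfrak m$. Since $ab\in X$ and $ab>c$, the letters $[a]$ and $[b]$ occur, in this order. Since $ac\notin X$, the letter $[c]$ precedes $[a]$. However, $[c][a][b]$ does not contain $bc$.

\smallskip

\textsc{Case 3:} $H$ is crossed, untwisted, and unbridged. The definition forces $a,b,c,d$ to be distinct. Put $p:=ac$, $q:=bd$, and
$$
X:=\{1,a,b,c,d,p,q\}.
$$
For $s\in\{a,b\}$ and $t\in\{c,d\}$, the pairs $(s,st)$ and $(st,t)$ are balanced, so $st\notin\{1,a,b,c,d\}$. Thus $|X|=7$ and $ad,bc\notin X$, and $\Gamma_X$ contains the cycle $a\to c\to b\to d\to a$. An arc between $a$ and $b$, or between $c$ and $d$, would create a directed triangle. By Lemma \ref{lem:top}, the four given pairs are therefore the only unbalanced pairs with entries in $\{a,b,c,d\}$. In particular, Eq.~\eqref{eq:product} yields
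$$
Y:=[d][a][c][b]=X\setminus\{q\}.
$$

By duality, we may assume that $a$ or $b$ is maximal in $\{a,b,c,d\}$. Then $c$ and $d$ are left, and $c\simeq d$ by Lemma \ref{lem:top}. If $b>d$, then $q\simeq d$ is left. An element of $Y$ can be $<q$ only if $a<c$ and the element is $a$ or $p$, in which case it is right. So $[q]Y=X$ by Eq.~\eqref{eq:absorb}. If instead $b<d$, then $a>c$, and $q\simeq b$ is right and minimal in $X$. So $Y[q]=X$. Either way, $X$ has a factorization without the letter $[p]$. Replacing $(a,b,c,d)$ with $(b,a,d,c)$, we find one without $[q]$.

If $X$ factors uniquely, it thus has a factorization using only the letters $[a],[b],[c],[d]$. By Eq.~\eqref{eq:product}, some $[a]$ precedes some $[c]$ (to produce $p$), and some $[b]$ precedes some $[d]$ (to produce $q$). The earlier of these occurrences of $[a]$ and $[b]$ precedes both a $[c]$ and a $[d]$. Then $ad\in X$ or $bc\in X$, a contradiction.
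\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For a monoid $H$, the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{main-a} $\PP(H)$ is UmF.
\item\label{main-b} Every $X\in\PP(H)$ that has at most seven elements and lies in a submonoid generated by at most four elements factors uniquely.
\item\label{main-c} $|H^\times|\le2$; $uy=yu=y$ for all $u\in H^\times$ and $y\in H\setminus H^\times$; and $K:=(H\setminus H^\times)\cup\{1\}$ is an almost-breakable submonoid that is untwisted, unbridged, and uncrossed.
\end{enumerate}
When they hold, the letters of the minimal factorization of any $X\in\PP(H)$ are the sets $\{1,e\}$ with $e\in E(X)$, each taken once.
\end{theorem}

\begin{proof}
\ref{main-a} $\Rightarrow$ \ref{main-b} is trivial.

\ref{main-b} $\Rightarrow$ \ref{main-c}. We begin by following \cite[Lemmas 3.4 and 3.5]{CT}. Each identity between sets below would give two inequivalent minimal factorizations of a set with at most four elements. An element $x$ of order at least $4$ would give $[x][x][x]=[x][x^2]$, and one of order $3$ would give $[x][x]=[x][x^2]$. So units square to $1$ and non-units are idempotent. If $x$ is idempotent and $xy$ is a unit, then $x(xy)=xy$ forces $x=1$. Hence products of non-units are non-units, and $K$ is a submonoid.

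Let $u\ne1$ be a unit and $y\notin[u]$. If $uy\ne y$, we would have $[u][y]=[u][uy]$. So $uy=y$, and likewise $yu=y$. In particular, $y$ is not a unit, and $|H^\times|\le2$. If $x$ and $y$ were non-units with $xy,yx\notin\{x,y\}$, then $\{1,x,y\}$ would be irreducible and $[x][y]=\{1,x,y\}[y]$. So $K$ is almost-breakable. It remains to apply Proposition \ref{prop:necessary} to $K$, along with Remarks \ref{rem:basic}(1).

\ref{main-c} $\Rightarrow$ \ref{main-a}. The monoid $H$ is the breakable union of $H^\times$ and $K$, and $E(X)$ consists of $E(X\cap K)$ and the non-identity unit of $X$, if there is one. Clearly $\PP(H^\times)$ is UmF. So \ref{main-a} and the final assertion follow from Lemma \ref{lem:union} and Proposition \ref{prop:sufficient}.
\end{proof}

\begin{examples}\label{exa:matrix}
Let $\{1\}$, $I$, $J$, $L$ be pairwise disjoint non-empty sets, and let $\mu\colon I\times J\to L$ be a map. Define a multiplication on $H_\mu:=\{1\}\cup I\cup J\cup L$, with identity $1$, by
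$$
ii':=i',\qquad ij:=\mu(i,j),\qquad i\ell:=\ell,\qquad xh:=x
$$
for $i,i'\in I$, $j\in J$, $\ell\in L$, $x\in J\cup L$, and $h\in H_\mu$. It is associative, because the monoid $I\cup\{1\}$ acts on the left on $J\cup L$, whose elements are left zeros. The unbalanced pairs are the elements of $I\times J$, and their products lie in $L$. So $H_\mu$ is almost-breakable, untwisted, and unbridged, but not breakable.

\smallskip

(1) If $|L|=2$, then $H_\mu$ is uncrossed, since a crossing requires three different products. Hence $\PP(H_\mu)$ is UmF for every $\mu$. Taking $|I|$ and $|J|$ as equal as possible, we obtain for each $n\ge5$ at least $2^{\lfloor(n-3)^2/4\rfloor}/n!$ pairwise non-isomorphic, non-breakable, idempotent monoids of size $n$ whose reduced power monoid is UmF.

\smallskip

(2) Let $I=\{a,b\}$, $J=\{c,d\}$, and $L=\{p,q,r\}$, with $\mu$ given by
$$
\begin{array}{c|cc}
 & c & d\\ \hline
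a & p & r\\
b & r & q
\end{array}
$$
This $8$-element monoid is crossed. So $\PP(H_\mu)$ is not UmF, although $H_\mu$ is untwisted and unbridged. No smaller monoid is crossed, as $1,a,b,c,d,ac,bd,ad$ are distinct in any crossing.

Deleting any one of $a,b,c,d$ leaves an uncrossed submonoid. Hence every set that misses one of these elements factors uniquely, and this includes all sets in submonoids generated by three elements. The remaining sets with at most six elements are
$$
[c][d][a][b],\qquad[d][a][c][b],\qquad[c][b][d][a],\qquad[d][b][c][a].
$$
They factor uniquely too, since each of their factorizations contains all four displayed letters. Thus neither ``seven'' nor ``four'' can be lowered in Theorem \ref{thm:main}\ref{main-b}.
\end{examples}

\section{Minimal lengths in the commutative case}\label{sec:HmF}

If $\PP(H)$ is HmF, then every element of $H$ has order at most $3$ \cite[Lemma 3.4(i)]{CT}. We now complete this necessary condition to a classification when $H$ is commutative.

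Call a pair $(a,b)$ of non-identity elements \evid{wide} if $[a][b]=\{1,a,b,ab\}$ has four elements. When all elements have order at most $3$, we will use the following facts freely. For $a\ne1$ we have $\gen{a}=[a]^2$, and $ac=1$ implies $c\in\gen{a}$. If $(a,b)$ is wide, then $b\notin\gen{a}$ and $a\notin\gen{b}$. In that case $\{1,a,b\}$ is irreducible, being none of $[a]^2$, $[b]^2$, and $[a][b]$.

\begin{lemma}\label{lem:irreducible}
Let $N$ be a submonoid of a commutative monoid $H$, let $t\in H\setminus N$ have order at most $3$, and let $S\subseteq N$ be a finite set with $ts\notin N\cup\{t\}$ for all $s\in S$. Then $[t]\cup S$ is irreducible.
\end{lemma}

\begin{proof}
Suppose that $B:=[t]\cup S=YZ$ with $Y,Z\subsetneq B$, so that $Y,Z\ne\{1\}$. Since $t\notin N$, we may assume that $t\in Y$. Then $Z\cap S=\emptyset$, so $Z=[t]$. By the same argument, $Y=[t]$. Hence $B=\gen{t}$ and $S\ne\emptyset$, which is impossible because $tS\not\subseteq B$.
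\end{proof}

\begin{proposition}\label{prop:wide}
Let $H$ be a commutative monoid such that $\PP(H)$ is HmF, and let $(a,b)$ be a wide pair. The following hold:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{wide1} $K:=\{1,a,b,ab\}$ is a submonoid.
\item\label{wide2} $ac\in\{a,c\}$ for every $c\in H\setminus K$.
\end{enumerate}
\end{proposition}

\begin{proof}
A product of $2$-element sets that has at least five elements has a minimal factorization of length at least $3$. Therefore,
\begin{equation}\label{eq:small}
\text{a product of $2$-element sets that is also a product of two irreducibles has size}\le4.
\end{equation}

\ref{wide1} Put $A:=\{1,a,b\}$. Let $B:=A\cup\{a^2\}$ if $a^2b\notin\gen{a}\cup\{b\}$, and $B:=A$ otherwise. In the first case we also have $ab\notin\gen{a}\cup\{b\}$, so Lemma \ref{lem:irreducible} applies with $N=\gen{a}$, $t=b$, and $S=\{a,a^2\}$. Thus $B$ is irreducible in both cases. Define $B'$ in the same way, with $a$ and $b$ exchanged.

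The set $BB'$ contains $A^2=\{1,a,b,a^2,ab,b^2\}$. It contains $a^2b$, since either $a^2\in B$ or $a^2b\in A^2$, and likewise it contains $ab^2$. It also contains $a^2b^2$. This is clear if $a^2\in B$ and $b^2\in B'$. Otherwise, we may assume that $a^2b\in\gen{a}\cup\{b\}$, and then $a^2b^2\in\{b,ab,a^2b,b^2\}$. Hence $BB'=\gen{a,b}=[a]^2[b]^2$, and Eq.~\eqref{eq:small} gives $\gen{a,b}=K$.

\ref{wide2} Suppose that $c\notin K$ and $ac\notin\{a,c\}$. Then $(a,c)$ is wide, so $K':=\{1,a,c,ac\}$ is a submonoid by \ref{wide1}. Put
$$
Y:=\{1,a,b\}\{1,a,c\}=K\cup K'\cup\{bc\},\qquad X:=[a][b][c]=Y\cup\{abc\}.
$$
As $|X|\ge5$, Eq.~\eqref{eq:small} gives $abc\notin Y$. Since $K$ and $K'$ are submonoids, it follows that $ac\notin K$ and $bc\notin K\cup K'$. The former yields $a^2\in K\cap K'=[a]$. The latter shows that $(b,c)$ is wide, so $N:=\{1,b,c,bc\}$ is a submonoid. None of $a,ab,ac,abc$ lies in $N$, because $abc\notin N$, and the last three differ from $a$. By Lemma \ref{lem:irreducible}, $N\cup\{a\}$ is irreducible. But $X=[a](N\cup\{a\})$, contrary to Eq.~\eqref{eq:small}.
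\end{proof}

The classification involves three $5$-element monoids. Let $K=\{1,a,b,z\}$ be a commutative monoid with zero $z$ in which
$$
ab=z,\qquad a^2\in\{a,z\},\qquad b^2\in\{b,z\}.
$$
There are three of these up to isomorphism. Adjoin an element $c$ with $c^2=z$ and $cx=xc=c$ for all $x\in K$. The result is a monoid, as is seen by identifying $x\in K$ with $(x,1)$ and $c$ with $(z,-1)$ in $K\times\{\pm1\}$. We call the monoids obtained in this way \evid{exceptional}.

\begin{theorem}\label{thm:HmF}
For a commutative monoid $H$, the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{hmf-a} $\PP(H)$ is HmF.
\item\label{hmf-b} Every element of $H$ has order at most $3$, and every wide pair satisfies items \ref{wide1} and \ref{wide2} of Proposition \ref{prop:wide}.
\item\label{hmf-c} $H$ is a breakable union of submonoids, each of which either is exceptional or has at most four elements, none of order $4$.
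\end{enumerate}
\end{theorem}

\begin{proof}
We have already proved \ref{hmf-a} $\Rightarrow$ \ref{hmf-b}.

\smallskip

\ref{hmf-b} $\Rightarrow$ \ref{hmf-c}. We may assume that $H\ne\{1\}$. The submonoids generated by one non-identity element or by a wide pair have at most four elements. Call the maximal ones among them \textit{cells}, and fix such generators for each cell. The cells cover $H$.

Let $K$ be a cell and $t\notin K$. Each generator $a$ of $K$ satisfies $at\in\{a,t\}$. This holds by \ref{hmf-b} if $K$ is generated by a wide pair, and by maximality if $K=\gen{a}$. For a wide pair $(a,b)$, we cannot have $at=a$ and $bt=t$, as then $ab=atb=at=a$. Hence
\begin{equation}\label{eq:dichotomy}
\text{either $tx=t$ for all $x\in K$,\quad or $tx=x$ for all $x\in K\setminus\{1\}$.}
\end{equation}
We say that $t$ is \textit{below} $K$ in the first case and \textit{above} $K$ in the second.

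Suppose that two distinct cells $K$ and $K'$ \textit{overlap}, that is, share an element $z\ne1$. Pick $s\in K\setminus K'$ and $t\in K'\setminus K$. By Eq.~\eqref{eq:dichotomy} and symmetry, we may assume that $st=t$. Then $t$ is below $K$ and $s$ is above $K'$. Multiplying by $t$ and $s$ respectively, we see that all of $K\setminus K'$ is above $K'$ and all of $K'\setminus K$ is below $K$. By Eq.~\eqref{eq:dichotomy}, no wide pair has exactly one entry in a given cell. So no generator of either cell lies in the other. It follows that $z$ is a zero of $K$, and that $cz=c$ for each generator $c$ of $K'$.

If $K'$ were generated by a wide pair $(c,d)$, then $z=cd$ and $c^2d=cz=c$. But $c^2\in\{1,c,z\}$, so $c^2d\in\{d,z\}$, a contradiction. Hence
$$
K'=\gen{c}=\{1,c,z\},\qquad c^2=z,\qquad cx=c\ \text{ for all }x\in K.
$$
In particular, $K\cup K'$ is a submonoid, $K'$ has no zero, and $z$ is the only non-identity idempotent of $K'$. Thus exactly one of two overlapping cells has a zero, and either cell determines the shared element. If a cell overlapped two others, the three would overlap pairwise, which is impossible.

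By Eq.~\eqref{eq:dichotomy}, $H$ is therefore the breakable union of the cells that overlap no other cell and the unions $K\cup K'$ just described. Such a union has more than four elements only if $K=\{1,a,b,ab\}$ for a wide pair $(a,b)$. Then $z=ab$. Also $a^2\ne1$, or else $b=az=z$. So $a^2\in\{a,z\}$, likewise $b^2\in\{b,z\}$, and $K\cup K'$ is exceptional.

\smallskip

\ref{hmf-c} $\Rightarrow$ \ref{hmf-a}. By Lemma \ref{lem:union}, it is enough to consider two cases.

\smallskip

\textsc{Case 1:} $|H|\le4$ and no element has order $4$. The partial products of a minimal factorization increase strictly, in whatever order the letters are taken. Moreover, an irreducible has only one minimal factorization. So HmF-ness can fail only if $|H|=4$ and the set $H$ has minimal factorizations of lengths $2$ and $3$. The latter has the form $[x_1]\ast[x_2]\ast[x_3]$, where $[x_i][x_j]$ has three elements for $i\ne j$.

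We claim that $H$ then has no wide pair. This is clear if the $x_i$ are distinct, and they are not all equal because no element has order $4$. So let $x_1=x_2=x$ and $x_3=y\ne x$. Then $H=\{1,x,x^2,y\}$ and $xy\in\{x,y\}$. Hence $x^2y\in\{x^2,y\}$, and the claim follows. Consequently, every $3$-element set $\{1,s,t\}$ equals $[s][t]$, and all irreducibles have two elements. A factorization of $H$ of length $2$ would now produce a wide pair, a contradiction.

\smallskip

\textsc{Case 2:} $H=K\cup\{c\}$ is exceptional. By Case 1, $\PP(K)$ is HmF, so we need only consider sets $X$ that contain $c$. For $Y\in\PP(K)$, we have $Y[c]=Y\cup\{c\}$. Thus $[c]$ is the only irreducible containing $c$, and it occurs in every factorization of $X$.

Given a word $\mathfrak a$ in the irreducibles in which $[c]$ occurs, form $\mathfrak a'$ by deleting the first $[c]$ and changing every other $[c]$ to $[z]$. Since $[c]^2=[z][c]$, the word $\mathfrak a$ is a factorization of $X$ if and only if $\mathfrak a'$ is a factorization of $X\setminus\{c\}$. Every proper subword of $\mathfrak a'$ has the form $\mathfrak b'$ for a proper subword $\mathfrak b$ of $\mathfrak a$ in which $[c]$ occurs. So $\mathfrak a'$ is minimal whenever $\mathfrak a$ is. Every minimal factorization of $X$ is therefore one letter longer than those of $X\setminus\{c\}$, which all have the same length.
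\end{proof}

\end{document}
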